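# Vacuum stability and the CP breaking ground state of the $S(3)$ flavoured Higgs model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the tree-level potential of three Higgs doublets with $S(3)$ symmetry and real couplings. We obtain necessary and sufficient conditions for boundedness from below, for all values of the eight quartic couplings and including the charge breaking directions. They require no equation of degree higher than four, and the same construction decides whether any given vacuum is the global minimum. We then determine when the ground state breaks CP. A CP breaking minimum with nine massive Higgs bosons is always the deepest neutral configuration. If the mass parameter of the $S(3)$ doublet obeys $\mu_1^2\le0$, such a minimum, of depth $E$, is global if and only if $4cE\ge\mu_1^4$, where $c$ multiplies $(\Phi_1^\dagger\Phi_1+\Phi_2^\dagger\Phi_2)^2$. When the 125 GeV scalar has exactly its Standard Model gauge couplings, the condition becomes $c\ge M_{H_1^0}^2/2v^2\simeq0.13$.

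## I. Introduction

In the Standard Model (SM), the sign of one quartic coupling guarantees that the tree-level Higgs potential is bounded from below (BFB) and that the electroweak minimum is its lowest point. Flavour symmetries usually require more doublets, and then both properties have to be proved. The smallest non-Abelian choice is the permutation group $S(3)$, with three Higgs fields in a doublet and a singlet [1]. We call this model $S(3)$SM.

Barradas-Guevara, Félix-Beltrán and Rodríguez-Jáuregui [2] studied spontaneous CP breaking (CPB) in this model, following an earlier comparison of its stationary points [3]. They found that a phase in the singlet vacuum expectation value (vev) gives nine massive Higgs bosons, and for one set of couplings they identified a SM-like state numerically. They took this minimum to be global without a proof. The neutral vacua were classified in Refs. [4, 5]. In the notation of Ref. [5], the vacuum of Ref. [2] is C-III-h, which is equivalent to C-III-a. Its spectrum and dark matter phenomenology were worked out in Ref. [6].

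Less is known about stability. Das and Dey gave necessary BFB conditions [7]. Explicit conditions appear in Ref. [5] for $e=0$, where $e$ is the coupling that breaks $O(2)$ to $S(3)$; see Ref. [8] for a recent account. Positive definiteness of the matrix of quartic couplings, invoked in Ref. [2], is sufficient. However, both this requirement and $e=0$ exclude the CPB minimum with nine massive states.

The main difficulty lies in the charge breaking (CB) directions. With three doublets, a neutral minimum can coexist with a deeper CB one [9], or with an unbounded CB direction [10]. Exact BFB conditions are available for $U(1)\times U(1)$ [10], for $S_4$ [11] and, recently, for $Z_2\times Z_2$ [12]. They have been conjectured for $\Delta(54)$ and $A_4$ [13]. For a general potential one has to solve coupled polynomial systems [14]. To our knowledge, neither the exact BFB conditions of $S(3)$SM nor the conditions for its CPB minimum to be global have been given.

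In this work we solve both problems, using the orbit space approach [15] and copositive matrices [16, 17]. After rewriting the potential in Section II, we reduce its minimization to three explicit scenarios in Section III and obtain the stability conditions. The CPB minimum and its masses are described in Section IV. In Section V we find the region where it is the ground state, and we give examples in which positive squared masses coexist with a metastable or unbounded potential.

## II. The scalar potential in $S(3)$SM

Let $(\Phi_1,\Phi_2)$ be the $S(3)$ doublet and $\Phi_S$ the singlet. The gauge orbits are labelled by the bilinears of Ref. [2],
$$
x_1=\Phi_1^\dagger\Phi_1,\qquad x_2=\Phi_2^\dagger\Phi_2,\qquad x_3=\Phi_S^\dagger\Phi_S,
$$
$$
x_4+ix_7=\Phi_1^\dagger\Phi_2,\qquad x_5+ix_8=\Phi_1^\dagger\Phi_S,\qquad x_6+ix_9=\Phi_2^\dagger\Phi_S .
$$
We group them as
$$
r=x_1+x_2,\quad s=x_3,\quad t=2x_7,\quad \vec D=(x_1-x_2,\,2x_4),\quad \vec R=(x_6,x_5),\quad \vec I=(x_9,x_8),
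$$
and write $D,R,I$ for the lengths of the three vectors. The general potential with real couplings is $V=V_2+V_4$, where
$$
V_2=\mu_1^2r+\mu_0^2s,\qquad V_4=as^2+brs+cr^2+Q, \tag{1}
$$
$$
Q=-d\,t^2+gD^2+2e\,\vec D\cdot\vec R+pR^2+qI^2,\qquad p=f+2h,\quad q=f-2h. \tag{2}
$$
The couplings of Refs. [5–7] are $(\lambda_1,\dots,\lambda_8)=(c,d,g,e,b,f,h,a)$.

The group $S(3)$ is generated by $\Phi_1\to-\Phi_1$ and by the rotation of $(\Phi_1,\Phi_2)$ through $2\pi/3$. We say that a vacuum breaks CP if no combination of complex conjugation with an element of $S(3)$ preserves its gauge orbit. Accidental symmetries at special values of the couplings are not counted in this definition.

A rotation of $(\Phi_1,\Phi_2)$ through an arbitrary angle $\varphi$ preserves $r,s,t,D,R,I$. In
$$
\vec D\cdot\vec R=\mathrm{Im}\left[(x_1-x_2+2ix_4)(x_5+ix_6)\right]
$$
it multiplies the bracket by $e^{3i\varphi}$. The minimum of $Q$ over $\varphi$ is therefore
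$$
\bar Q=-d\,t^2+gD^2-2|e|DR+pR^2+qI^2 . \tag{3}
$$

To describe the range of these variables, we choose the gauge
$$
\Phi_S=\begin{pmatrix}0\\ \sqrt s\end{pmatrix},\qquad \Phi_j=\begin{pmatrix}\chi_j\\ n_j\end{pmatrix},\qquad n=\xi+i\psi,\quad \xi,\psi\in\mathbb R^2,\qquad k=|\chi|^2 .
$$
For $s>0$, a configuration is neutral when $k=0$. Define
$$
\vec S(n)=\left(|n_1|^2-|n_2|^2,\ 2\,\mathrm{Re}\,n_1^*n_2,\ 2\,\mathrm{Im}\,n_1^*n_2\right).
$$
Then
$$
\vec T\equiv(\vec D,t)=\vec S(n)+\vec S(\chi),\qquad R=\sqrt s\,|\xi|,\qquad I=\sqrt s\,|\psi|,\qquad r=|\xi|^2+|\psi|^2+k. \tag{4}
$$
Here $\vec S(\chi)$ is an arbitrary vector of length $k$. Since $S_3(n)=2(\xi_1\psi_2-\xi_2\psi_1)$, at fixed $|\xi|$ and $|\psi|$ the vector $\vec S(n)$ covers the band $|S_3|\le2|\xi||\psi|$ on the sphere of radius $|n|^2$. The inequality is strict exactly when $\xi\cdot\psi\ne0$.

We also need a second form of the potential. For $h\neq0$, let
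$$
\kappa=\frac{e}{4h},\qquad G=g-\frac{e^2}{4h},\qquad P_B(r,s)=as^2+(b+q)rs+(c+G)r^2, \tag{5}
$$
and let $Z=|\chi_1n_2-\chi_2n_1|^2$, so that $0\le Z\le k(r-k)$. Using $R^2+I^2=s(r-k)$ and $D^2+t^2=r^2-4Z$, we find
$$
V_4=P_B(r,s)+4h\,|\vec R+\kappa\vec D|^2-(d+G)\,t^2-q\,sk-4GZ . \tag{6}
$$

## III. Minimum conditions

In this section we minimize $V$ at fixed $r$ and $s$, which amounts to minimizing $Q$.

### A. Reduction to two families

We show that, for all couplings, the minimum is attained in one of the families
$$
\begin{aligned}
\text{(I)}\quad&\Phi_1\ \text{purely imaginary},\quad \Phi_2,\Phi_S\ \text{real};\\
\text{(II)}\quad&\Phi_1=(\sqrt{x_1},0)^T,\quad \Phi_2=(0,n_2)^T,\quad \Phi_S=(0,\sqrt s)^T,\quad n_2\in\mathbb C .
\end{aligned} \tag{7}
$$

In both families $x_4=x_5=0$, so $\vec D\cdot\vec R=\pm DR$. The rotation through $\pi$ reverses this sign and preserves each family up to a gauge transformation. It is thus enough to show that a minimizer of $\bar Q$ can be rotated into (I) or (II).

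After rescaling the fields, both the unrestricted minimum and the minimum over (7) are taken over fixed compact sets. Both are therefore continuous in $r$, $s$ and the couplings, and it suffices to prove their equality on a dense set. We assume $r,s>0$ and
$$
d,\quad g,\quad p,\quad q,\quad h,\quad g+d,\quad gp-e^2,\quad 4h(g+d)-e^2\qquad\text{all nonzero}.
$$

We use the following elementary fact.

$(*)$ *A quadratic form whose principal minors are all nonzero has no local minimum on the nonnegative orthant, except possibly the origin.*

Indeed, the nonzero components of such a minimum would form a null vector of a principal submatrix.

Take a minimizer of $\bar Q$. There are two cases.

*Case 1: $\vec S(n)\times\vec S(\chi)\neq0$.* Changing the direction of $\vec S(\chi)$ moves $\vec T$, to first order, throughout the plane orthogonal to $\vec S(\chi)$. Suppose that $\xi\cdot\psi\ne0$, or that $\vec S(n)$, $\vec S(\chi)$ and the third axis $\hat e_3$ are not coplanar. Then turning $\xi$ and $\psi$ supplies a direction outside that plane. In the first situation, every direction tangent to the sphere at $\vec S(n)$ is available. In the second, a common rotation moves $\vec S(n)$ along $\hat e_3\times\vec S(n)$, which is not orthogonal to $\vec S(\chi)$.

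By the implicit function theorem, all nearby values of $(|\xi|,|\psi|,\vec T)$ are then attained, with $k>0$ adjusted to keep $r$ fixed. Hence $(|t|,D,R,I)$ is a local minimum of the form (3) on the orthant. It is nonzero because $\vec T\neq0$, which contradicts $(*)$. So $\xi\cdot\psi=0$ and the three vectors are coplanar.

*Case 2: $\vec S(n)\times\vec S(\chi)=0$.* Coplanarity is now automatic. Suppose that $\xi\cdot\psi\neq0$, so that $R,I>0$. At fixed $|n|$ and $k$, we can vary $R$ and, independently, turn the common axis of $\vec S(n)$ and $\vec S(\chi)$. This leaves $|\vec T|$ fixed, and
$$
\bar Q=-d\,|\vec T|^2+qs|n|^2+(g+d)D^2-2|e|DR+4hR^2 . \tag{8}
$$
If $\vec T=0$, varying $R$ lowers (8). If $t\neq0$, the pair $(D,R)$ varies freely in the quadrant, which contradicts $(*)$. Thus $t=0$ and $\vec T\ne0$. It follows that $S_3(n)=0$, so $\xi\parallel\psi$ and a rotation sets $n_1=0$.

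Collinearity now gives $\chi_1\chi_2=0$. If $\chi_2\neq0$, then $\Phi_1=0$, and we can trade $|\psi|^2$ against $|\chi_2|^2$ in either direction. This changes only $qI^2$, so the point is not a minimum. Hence $\chi_2=0$, which is family (II).

It remains to treat the coplanar configurations with $\xi\cdot\psi=0$. A rotation gives $n=(i\psi_1,\xi_2)$, so $S_2(n)=0$. If $\vec S(n)$ is off the third axis, coplanarity gives $S_2(\chi)=0$. If it is on that axis, we obtain $S_2(\chi)=0$ by rotating $\chi$ alone, which does not change $\bar Q$. An electromagnetic gauge transformation then makes $\chi_1$ imaginary and $\chi_2$ real. This is family (I), and the reduction is proved.

From here on the couplings are again arbitrary.

### B. Scenario A: family (I)

Write $\Phi_1=i\phi$, and let $Y$ be the real matrix with columns $\Phi_2,\Phi_S$. The direction of $\phi$ enters $V$ only through
$$
-4dx_7^2+qx_8^2=\phi^TY\,\mathrm{diag}(-4d,q)\,Y^T\phi .
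$$
At the minimum we may take $\phi$ along an eigenvector of this matrix. A real $SU(2)$ rotation brings that eigenvector to the lower axis, and the off-diagonal element then vanishes. Therefore
$$
\Phi_1=\begin{pmatrix}0\\ i\sqrt{z_1}\end{pmatrix},\quad
\Phi_2=\begin{pmatrix}\sqrt{z_3}\,w_1\\ \sqrt{z_2}\,u_1\end{pmatrix},\quad
\Phi_S=\begin{pmatrix}\sqrt{z_3}\,w_2\\ \sqrt{z_2}\,u_2\end{pmatrix},\qquad 4d\,u_1w_1=q\,u_2w_2, \tag{9}
$$
with $z_i\ge0$ and nonzero real vectors $u,w$. For $dq\neq0$, the solutions up to scale are
$$
u=(\cos\theta,\sin\theta),\qquad w=(q\sin\theta,\ 4d\cos\theta). \tag{10}
$$

For $dq=0$, the curve (10) is replaced by two curves, on which either one of $u,w$ equals $(\cos\theta,\sin\theta)$ and the other is fixed. The fixed vector is $(1,0)$ if $d=0$, and $(0,1)$ if $q=0\ne d$. This also covers $d=q=0$, where the direction of $\phi$ is irrelevant and can be taken along $\Phi_S$. Below, "for all $\theta$" includes both curves.

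On (9) the potential is $V=m^Tz+z^TC(\theta)z$, with
$$
m=\left(\mu_1^2,\ \ \mu_1^2u_1^2+\mu_0^2u_2^2,\ \ \mu_1^2w_1^2+\mu_0^2w_2^2\right)^T .
$$
The symmetric matrix $C(\theta)$ has the entries
$$
\begin{aligned}
C_{11}&=c+g, & C_{22}&=H(u,u),\\
C_{12}&=(c-g-2d)u_1^2+eu_1u_2+\tfrac12(b+q)u_2^2,\qquad & C_{23}&=H(u,w),\\
C_{13}&=(c-g)w_1^2+ew_1w_2+\tfrac12bw_2^2, & C_{33}&=H(w,w),
\end{aligned} \tag{11}
$$
where
$$
H(u,w)=(c+g)u_1^2w_1^2+au_2^2w_2^2+\tfrac b2(u_1^2w_2^2+u_2^2w_1^2)+p\,u_1u_2w_1w_2-e\,u_1w_1(u_1w_2+u_2w_1).
$$

### C. Scenarios B and C: family (II)

With $y=x_2-x_1$ we have
$$
Q=gy^2-2e\,yx_6+4hx_6^2+\tfrac12qs(r+y),\qquad |y|\le r,\qquad x_6^2\le\tfrac12s(r+y).
$$
Configurations that saturate the last inequality are gauge equivalent to members of family (I). For $h\le0$, $Q$ is concave in $x_6$, so its minimum is attained among them.

If no minimizer saturates that inequality, then $h>0$, $x_6=\kappa y$ and $Q=Gy^2+\frac12qs(r+y)$. For $G\le0$ this is concave in $y$, so the minimum is attained at an end of the allowed interval, which must be $y=r$. For $G>0$ it lies either at $y=r$ or at $y=\eta s$, where
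$$
\eta=-\frac{q}{4G}.
$$

We call $y=r$ scenario B. It is neutral, exists for $\kappa^2r\le s$, and has $V_4=P_B$.

We call $y=\eta s$ scenario C. It is in general charge breaking, exists for $r\ge\rho_*s$, and has $V_4=P_C$, where
$$
P_C(r,s)=P_B-G(r-\eta s)^2=(a-G\eta^2)s^2+\left(b+\tfrac q2\right)rs+cr^2,\qquad \rho_*=\max(\eta,\ 2\kappa^2\eta^2-\eta). \tag{12}
$$

| Scenario | Needed when | Domain | $V_4$ |
|---|---|---|---|
| A | always | $z_i\ge0$, all $\theta$ | $z^TC(\theta)z$ |
| B | $h>0$ | $r\ge0,\ s\ge\kappa^2r$ | $P_B(r,s)$ |
| C | $h>0,\ G>0$ | $s\ge0,\ r\ge\rho_*s$ | $P_C(r,s)$ |

*Table I. At every $(r,s)$, the minimum of the potential is attained in one of these scenarios.*

### D. Stability conditions

Every entry of Table I is realized by actual fields, and together the entries contain the minimum at each $(r,s)$. Recall that a symmetric matrix $C$ is copositive if $z^TCz\ge0$ for all nonzero $z\ge0$, and strictly copositive if the inequality is strict. We have thus proved the following.

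**Result 1.** *$V_4>0$ for all nonzero fields if and only if all of the following hold:*

1. *$C(\theta)$ is strictly copositive for all $\theta$.*
2. *If $h>0$, then $P_B>0$ on the sector of the $(r,s)$ plane with edges $(0,1)$ and $(1,\kappa^2)$.*
3. *If $h>0$ and $G>0$, then $P_C>0$ on the sector with edges $(1,0)$ and $(\rho_*,1)$.*

*The origin is excluded from both sectors. The same statement holds for $V_4\ge0$ with all inequalities non-strict.*

Result 1 does not involve $V_2$, so it applies equally when $S(3)$ is softly broken.

A quadratic form with polarization $P(\cdot\,;\cdot)$ is positive on a sector with edges $\epsilon_1,\epsilon_2$ exactly when the $2\times2$ matrix $P(\epsilon_i;\epsilon_j)$ is strictly copositive. Strict copositivity is explicit in both sizes [16, 17]. For a $2\times2$ matrix it means
$$
C_{ii}>0,\qquad \bar C_{ij}\equiv C_{ij}+\sqrt{C_{ii}C_{jj}}>0 .
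$$
A $3\times3$ matrix must in addition satisfy
$$
\sqrt{C_{11}C_{22}C_{33}}+C_{12}\sqrt{C_{33}}+C_{13}\sqrt{C_{22}}+C_{23}\sqrt{C_{11}}+\sqrt{2\bar C_{12}\bar C_{13}\bar C_{23}}>0 .
$$

To include the mass terms, we homogenize $m^Tz+z^TCz-V_*$ with a fourth nonnegative variable.

**Result 2.** *For any number $V_*$, one has $V\ge V_*$ for all fields if and only if*
$$
\hat C(\theta)=\begin{pmatrix}-V_*&m^T/2\\ m/2&C(\theta)\end{pmatrix} \tag{13}
$$
*is copositive for all $\theta$, and $V_2+P_{B}\ge V_*$ and $V_2+P_{C}\ge V_*$ on their sectors whenever Table I requires them.*

Choosing $V_*$ to be the energy of a vacuum decides whether that vacuum is global.

Neither result needs a scan over $\theta$. We prove in Appendix A that it suffices to test the zeros of the principal minors and one angle between consecutive zeros. These zeros solve equations of degree at most four in $\tan\theta$. For Result 1 with $dq\ne0$, there are six quartics and one quadratic.

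## IV. Higgs masses

We now turn to neutral CPB minima with nine massive Higgs bosons. In agreement with Ref. [5], Appendix B shows that every such minimum is $S(3)$ equivalent to
$$
\langle\Phi_1\rangle=0,\qquad\langle\Phi_2\rangle=\begin{pmatrix}0\\ \sqrt{r_0}\,e^{i\sigma}\end{pmatrix},\qquad\langle\Phi_S\rangle=\begin{pmatrix}0\\ \sqrt{s_0}\end{pmatrix},\qquad r_0s_0\sin\sigma\neq0. \tag{14}
$$
The vevs $(\sqrt3v_2,\,v_2,\,v_3+i\gamma_3)$ of Ref. [2] take this form after an $S(3)$ rotation and a common rephasing. We set $r_0+s_0=v^2/2$ and $\rho_0=r_0/s_0=\tan^2\beta$. The mass matrices are known [2, 6], but we need their positivity conditions in the form given by eq. (6).

Near (14), $(r,s,x_6)$ are coordinates on the neutral gauge orbits with $\Phi_1=0$. The dependence of $V$ on $x_6$ is $4hx_6^2-2erx_6$. A strict minimum thus needs $h>0$ and $x_6=\kappa r_0$, that is,
$$
\cos\sigma=\kappa\tan\beta .
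$$
The last four terms of (6) then vanish at (14), together with their first derivatives. The remaining minimum conditions are
$$
\mu_1^2=-2(c+G)r_0-(b+q)s_0,\qquad \mu_0^2=-(b+q)r_0-2as_0 . \tag{15}
$$
They imply
$$
V_2+P_B(r,s)=-E+P_B(r-r_0,\,s-s_0),\qquad E=P_B(r_0,s_0)=-\tfrac12V_2(r_0,s_0), \tag{16}
$$
so the vacuum energy is $-E$.

The mass matrix splits into three blocks. The charged fields appear at second order only in $-qsk-4GZ$, which gives
$$
M_{H_1^\pm}^2=-\tfrac12qv^2,\qquad M_{H_2^\pm}^2=-qs_0-4Gr_0, \tag{17}
$$
where $H_2^\pm$ belongs to $\Phi_1$.

The three physical neutral states of $\Phi_2$ and $\Phi_S$ are governed by $P_B(r-r_0,s-s_0)+4h(x_6-\kappa r)^2$. Their squared masses are positive exactly when $h>0$ and $P_B$ is positive definite.

The neutral component $n_1$ of $\Phi_1$ appears in
$$
4h\left\{\mathrm{Re}\left[n_1^*\left(\sqrt{s_0}+2\kappa\sqrt{r_0}\,e^{i\sigma}\right)\right]\right\}^2-4(d+G)\,r_0\left\{\mathrm{Im}\left[n_1^*e^{i\sigma}\right]\right\}^2 .
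$$
At $n_1=e^{i\sigma}$ the second linear form vanishes and the first equals $3\kappa\sqrt{r_0}$. The two forms are therefore independent exactly when $e\ne0$.

Hence a CPB minimum with nine massive Higgs bosons exists if and only if
$$
\begin{gathered}
e\neq0,\qquad h>0,\qquad q<0,\qquad d+G<0,\qquad a>0,\qquad 4a(c+G)>(b+q)^2,\\
0<\kappa^2r_0<s_0,\qquad 4Gr_0<-qs_0 ,
\end{gathered} \tag{18}
$$
where $(r_0,s_0)$ is the unique solution of (15).

## V. Parameter space

### A. The CPB ground state

We assume (18). Equations (6) and (16) give
$$
V+E\ \ge\ P_B(r-r_0,s-s_0)-q\,sk-4GZ .
$$
Neutral fields have $sk=Z=0$, so none of them lies below the CPB minimum. If $G\le0$, no field at all lies below it.

Now let $G>0$. The last condition in (18) reads $\eta>\rho_0$. Writing $x_+=\max(x,0)$ and using $Z\le k(r-k)$, we have
$$
-q\,sk-4GZ\ \ge\ 4Gk(k+\eta s-r)\ \ge\ -G(r-\eta s)_+^2 .
$$
Therefore
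$$
V_4\ \ge\ P_B(r,s)-G(r-\eta s)_+^2 . \tag{19}
$$

For either sign of $G$, eqs. (15) and (16) show that the quadratic form $P_B-V_2^2/4E$ has zero gradient at $(r_0,s_0)$. It is thus a multiple of $(r-\rho_0s)^2$, and
$$
V_2+P_B+E=\frac{(V_2+2E)^2}{4E}+\nu\,(r-\rho_0s)^2,\qquad \nu=c+G-\frac{\mu_1^4}{4E}. \tag{20}
$$
Here $\nu>0$, because $P_B$ is positive on the line $V_2=0$.

For $G>0$ we have $(r-\eta s)_+^2\le(r-\rho_0s)^2$. Equations (19) and (20) then give $V\ge-E$ whenever $\nu\ge G$, that is, whenever
$$
\boxed{\,4cE\ \ge\ \mu_1^4\,}. \tag{21}
$$
For $G\le0$, this inequality holds automatically.

Conversely, consider the CB configuration
$$
\Phi_1=(\sqrt{r/2},\,0)^T,\qquad \Phi_2=(0,\,\sqrt{r/2})^T,\qquad \Phi_S=0,\qquad V=\mu_1^2r+cr^2 . \tag{22}
$$
If $\mu_1^2\le0$ and (21) fails, its energy is below $-E$ for some $r>0$. So (21) is also necessary when $\mu_1^2\le0$.

The case $\mu_1^2>0$, $G>0$ remains. Suppose that $P_C\ge0$ on the sector $s\ge0$, $r\ge\eta s$. Explicitly, this means
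$$
c\ge0,\qquad 2c\eta+b+\tfrac q2+2\sqrt{c\,P_B(\eta,1)}\ \ge\ 0 . \tag{23}
$$
Write $X=(r,s)$, $X_0=(r_0,s_0)$ and $\ell(X)=r-\eta s$, so that $\ell(X_0)<0$. By (16) and (19),
$$
V+E\ \ge\ F(X)\equiv P_B(X-X_0)-G\,\ell(X)_+^2 .
$$

Assume that $F(X)<0$ at some $X$ with $r,s\ge0$. Then $\ell(X-X_0)>\ell(X)>0$, and so $P_C(X-X_0)<0$. By (23), this forces $s<s_0$. Now follow the ray $X_\tau=X_0+\tau(X-X_0)$ for $\tau\ge1$. On it $\ell(X_\tau)\ge\tau\ell(X)>0$, and hence $F(X_\tau)\le\tau^2F(X)<0$. The ray reaches $s=0$ with $r>0$, where $F=E+\mu_1^2r+cr^2>0$. This contradiction proves that (23) is sufficient.

If $\kappa^2\eta\le1$, then $\rho_*=\eta$. In that case a violation of (23) makes $V_4$ negative in scenario C, so (23) is necessary as well.

**Result 3.** *The model has a neutral CPB minimum with nine massive Higgs bosons if and only if (18) holds. This minimum is always the deepest neutral configuration. Its status among all configurations is as follows.*

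- *If $G\le0$, it is the ground state.*
- *If $\mu_1^2\le0$, it is the ground state if and only if (21) holds.*
- *If $G>0$ and $\mu_1^2>0$, condition (23) is sufficient, and it is also necessary when $\kappa^2\eta\le1$. When $\kappa^2\eta>1$ and (23) fails, the exact criterion is Result 2 with $V_*=-E$.*

No separate BFB condition has to be imposed here, since each criterion establishes $V\ge-E$ everywhere.

### B. Masses and the SM-like Higgs boson

Condition (21) can be expressed through the spectrum. The term $\nu(r-\rho_0s)^2$ in (20) contributes $M_*^2=2\nu v^2\tan^2\beta$ to the squared mass of the canonically normalized field $v\,\delta\beta$. By (17), the condition $\nu\ge G$ is equivalent to
$$
M_{H_1^\pm}^2-\frac{M_{H_2^\pm}^2}{\cos^2\beta}\ \le\ M_*^2 . \tag{24}
$$
The rest of the $3\times3$ neutral mass matrix of $\Phi_2,\Phi_S$ is a sum of two nonnegative matrices of rank one. Hence $M_*$ lies between the smallest and the largest mass in that sector. In particular, $M_{H_2^\pm}\ge M_{H_1^\pm}\cos\beta$ always guarantees absolute stability.

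A neutral boson $H_1^0$ has exactly the SM gauge couplings when it is the radial fluctuation, which rescales all the vevs together. This alignment limit was discussed in Refs. [6, 7]. By (6) and (20), $V+E$ equals $(V_2+2E)^2/4E$ plus a homogeneous quartic. The gradient of that quartic vanishes along the whole ray through the vacuum, so its Hessian annihilates the radial direction. That direction is therefore a mass eigenstate exactly when the field gradient of $V_2$ is radial, which means $\mu_0^2=\mu_1^2$.

In this case (16) gives $\mu_1^2<0$, and along the ray
$$
V=-E+\lambda\left(r+s-\tfrac12v^2\right)^2,\qquad \lambda=\frac{\mu_1^4}{4E}=\frac{M_{H_1^0}^2}{2v^2}.
$$
This is the SM potential, so the trilinear self-coupling is exactly $3M_{H_1^0}^2/v$. Condition (21) now takes a simple form.

**Result 4.** *A CPB minimum satisfying (18) and $\mu_0^2=\mu_1^2$ is the ground state if and only if*
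$$
c\ \ge\ \frac{M_{H_1^0}^2}{2v^2}. \tag{25}
$$

For $M_{H_1^0}=125$ GeV and $v=246$ GeV, the right-hand side is $0.129$.

### C. Examples

*The couplings of Ref. [2].* For $(a,b,c,d,e,f,g,h)=(3,1,3,-1,-8,3,3,3)$ we have $q=-3$, $G=-7/3$ and $P_B=3s^2-2rs+\frac23r^2$. Conditions (18) hold whenever $0<\rho_0<9/4$. Since $G<0$, these CPB minima are global, which proves the assertion made there.

*An unbounded potential that passes the earlier tests.* Take any positive multiple of
$$
(a,b,c,d,e,f,g,h)=(9,-4,1,-2,2,-2,2,1).
$$
These couplings satisfy all seven conditions of Ref. [7]. They give $q=-4$, $\kappa=\frac12$, $G=\eta=1$ and $P_B=9s^2-8rs+2r^2$, which is positive definite. By (6), $V_4$ is positive in every neutral direction. By (18), any $0<r_0<s_0$ yields a CPB minimum with nine positive squared masses. However, $P_C(3,1)=-1$, so the potential is unbounded. Indeed, $V_4=-1$ at
$$
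\Phi_1=(1,0)^T,\qquad\Phi_2=\left(0,\tfrac12(1+i\sqrt7)\right)^T,\qquad\Phi_S=(0,1)^T .
$$

*A metastable vacuum with a SM-like Higgs boson.* Fix $\lambda=M_{H_1^0}^2/2v^2$ and $\mu_0^2=\mu_1^2=-\lambda v^2$. Leave $c$ free and take
$$
a=c+2\lambda,\qquad b=16\lambda-2c,\qquad (d,e,f,g,h)=(-6,16,0,10,8)\,\lambda .
$$
Then $\kappa=\frac12$, $G=2\lambda$, $\eta=2$, and
$$
P_B=\lambda(r+s)^2+(c+\lambda)(r-s)^2,\qquad P_C=c(r-s)^2+\lambda s(8r-6s).
$$
For every $c>-\lambda$ there is an aligned CPB minimum with nine massive states. It has $\tan\beta=1$, $\sigma=\pm\pi/3$, $M_{H_1^\pm}=2M_{H_1^0}$ and $M_{H_2^\pm}=M_{H_1^0}$. Its status depends on $c$.

- For $-\lambda<c\le0$, the potential is unbounded along (22).
- For $0<c<\lambda$, eq. (19) gives $V_4>0$, but the minimum is metastable. The configuration (22) reaches $-\lambda^2v^4/4c$, which is below $-E=-\lambda v^4/4$.
- For $c\ge\lambda$, the minimum is the ground state.

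## VI. Conclusions

We reduced the minimization of the $S(3)$SM potential with real couplings to the three scenarios of Table I. This gives necessary and sufficient conditions for boundedness from below, and for any vacuum to be global. The conditions hold for all couplings and can be evaluated with radicals.

For the CPB minimum of Ref. [2], positive squared masses already exclude every deeper neutral configuration, but they do not exclude charge breaking. When $\mu_1^2\le0$, a single CB direction decides absolute stability through $4cE\ge\mu_1^4$. With an exactly SM-like Higgs boson, this says that $c$ must be at least the SM quartic coupling. Only in part of the region $G>0$, $\mu_1^2>0$, $\kappa^2\eta>1$ is our criterion a finite algebraic test rather than closed inequalities.

All results are at tree level. We have not computed the lifetime of the metastable vacua, and the examples illustrate the conditions without being fitted to collider or flavour data.

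## Appendix A: Reduction to finitely many angles

Let $M(\theta)$ be either $C(\theta)$ or $\hat C(\theta)$; both have period $\pi$. Discard the principal minors that vanish identically. The others have finitely many zeros modulo $\pi$. Let $J$ be an open interval containing none of these zeros. We show that copositivity holds either everywhere or nowhere on $J$, and likewise for strict copositivity.

*Copositivity.* We use the following criterion [17]: a symmetric matrix fails to be copositive if and only if some principal submatrix is invertible and its inverse has no positive entry.

The set of angles where copositivity fails is open. Suppose that such angles $\theta_j$ converge to $\theta_*\in J$. Along a subsequence, the same submatrix $M_K$ satisfies $M_K(\theta_j)^{-1}\le0$ entrywise. Its determinant is not identically zero, so it is nonzero at $\theta_*$. By continuity $M_K(\theta_*)^{-1}\le0$. The set is therefore also closed in $J$.

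*Strict copositivity.* The set of angles where it holds is open. Suppose that $\theta_*\in J$ is a limit of such angles but is not one of them. Then $M(\theta_*)$ is copositive, and $z^TM(\theta_*)z=0$ for some nonzero $z\ge0$. Choose $z$ with minimal support $K$.

Since $z$ minimizes the form, $M_K(\theta_*)z_K=0$. The kernel is one dimensional, because a second null vector could be combined with $z_K$ to reduce the support. As $\theta_*\in J$, the minor $\det M_K$ must vanish identically. Near $\theta_*$ the kernel thus stays one dimensional and varies continuously, so it still contains a vector with positive entries. No nearby matrix is then strictly copositive, a contradiction.

*Degrees.* Label the rows associated with $z_2$ and $z_3$ by 2 and 3. A principal minor containing neither is constant. A minor containing exactly one of them is a quartic form in $u$ or in $w$. For $dq=0$, only one of $u,w$ varies on each curve, so every nonconstant minor is a quartic form.

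For $dq\ne0$, define
$$
\Delta=4du_1^2-qu_2^2,\qquad \zeta_2=\Delta z_2,\qquad \zeta_3=z_3+\frac{z_2}{4dq}.
$$
Equations (9) and (10) give
$$
x_2=\zeta_3w_1^2+\frac{\zeta_2}{4d},\qquad x_3=\zeta_3w_2^2-\frac{\zeta_2}{q},\qquad x_6=\zeta_3w_1w_2,\qquad -4dx_7^2+qx_8^2=-z_1\zeta_2 .
$$
In these variables $\theta$ enters $V$ only through $\zeta_3w_iw_j$, and the change of variables has Jacobian $\Delta$. Every principal minor containing both rows is therefore $\Delta^2$ times a quartic form in $(\cos\theta,\sin\theta)$.

## Appendix B: Form of the CPB minimum

A neutral minimum with nine massive Higgs bosons is a strict local minimum in the space of gauge orbits. Any configuration with $x_4=x_5=x_9=0$, including all of family (I), is preserved by complex conjugation combined with $\Phi_1\to-\Phi_1$. It therefore conserves CP.

This applies when $r=0$. It also applies when $s=0$: there $V$ is invariant under all rotations of $(\Phi_1,\Phi_2)$, so strictness forces $D=0$.

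Let $rs>0$. Since $R^2+I^2=rs$, small rotations change the gauge orbit. Strictness requires $eDR\neq0$, and the configuration must minimize the term $2e\vec D\cdot\vec R$ over $\varphi$. Thus $Q=\bar Q$ there, and every nearby configuration can be brought to $Q=\bar Q$ by a small rotation.

Suppose that $\xi\cdot\psi\ne0$ and $t\ne0$. As in Case 2 of Section III A, we can then multiply $(D,R)$ by any factor close to one. The variable part of (8) is multiplied by the square of that factor, so the minimum is not strict. Hence $\xi\cdot\psi=0$ or $\xi\parallel\psi$.

A rotation now brings the configuration to family (I) or to $\Phi_1=0$. Adding a rotation through $\pi$ if necessary, the new configuration also minimizes $2e\vec D\cdot\vec R$. The minimizing angles differ by multiples of $2\pi/3$, so the total rotation belongs to $S(3)$. Family (I) and the real vacua conserve CP, which leaves (14).

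Conversely, at (14) we have $(x_8,x_9)=(0,x_9)$ with $x_9\neq0$. Complex conjugation reverses this $S(3)$ doublet. The $S(3)$ orbit of $(0,1)$ consists of $(0,1)$ and $(\pm\sqrt3/2,-1/2)$, and does not contain $(0,-1)$. Therefore (14) breaks CP.
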